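\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Open Problem}

\title{On the Faces of Maximal Plane Subgraphs\\ of Complete Topological Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a simple drawing of a graph, no two edges have more than one point in common.
Garc\'ia, Pilz and Tejel proved that every maximal plane subgraph of a simple
drawing of $K_n$ is 2-connected and essentially 3-edge-connected, and has at
least $\min(\lceil 3n/2\rceil,2n-3)$ edges. We give a short, self-contained proof
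of these results. One induction shows that every face of such a subgraph is
bounded by a cycle whose diagonals all avoid the face. The connectivity
statements then follow by listing the faces that an edge of the drawing passes
through. The lemma of Fulek and Ruiz-Vargas, on which the original proof rests,
is not assumed; for complete graphs it becomes a corollary.

\medskip
\noindent\textbf{\textit{Math. Subj. Class.}}: 05C10, 68R10.
\end{abstract}

\section{Introduction}

A \emph{simple topological drawing} of a graph has distinct points of the sphere
as vertices, and simple arcs passing through no further vertex as edges. Two
edges may share at most one point, which must be a common endpoint or a proper
crossing. Drawings in the plane are covered by adding a point at infinity.
Throughout, $D_n$ is a simple drawing of $K_n$ with $n\ge 3$. A \emph{plane
subgraph} of $D_n$ consists of all the vertices together with a set of pairwise
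non-crossing edges. It is \emph{maximal} if each remaining edge crosses one of its
edges. Every plane subgraph is contained in a maximal one.

For straight-line drawings, the maximal plane subgraphs are the triangulations of
the point set. For simple drawings they can be much sparser, and it is not obvious
that they are even connected. Garc\'ia, Pilz and Tejel~\cite{gpt} showed that they
are 2-connected and essentially 3-edge-connected, and determined the least number
of edges they can have. The 2-connectivity has since been used to find
$\Omega(\sqrt n)$ pairwise disjoint edges~\cite{twisted} and an empty 4-cycle
through any given vertex~\cite{holes}. We know of no proof other than the original
one, which is built on the following result.

\begin{lemma}[Fulek and Ruiz-Vargas~\cite{frv}]\label{lem:frv}
Let $G$ be a connected crossing-free graph on at least two of the vertices of
$D_n$, and let $w$ be a vertex outside $G$. At least two of the edges joining $w$
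to $G$ cross no edge of $G$.
\end{lemma}

The proof in~\cite{gpt} has four layers.\footnote{Results of~\cite{gpt} are
numbered as in the arXiv version.} The first is Lemma~\ref{lem:frv}, or its
extension to disconnected graphs, which is proved there by a case analysis on
ranges of edges around $w$ (Proposition~2). An induction using leaf blocks then
gives 2-connectivity (Theorem~3). A further induction shows that if one side of a
plane cycle contains no diagonal, then no diagonal enters that side (Lemma~8).
Finally, separation pairs are studied through the arrangement of the components
around them (Theorems~9 and~10).

We use none of these results. Call a face of a plane subgraph \emph{clean} if its
boundary is a cycle and no edge joining two vertices of this cycle meets the face.
That all faces of a maximal plane subgraph are clean can be deduced from Theorem~3
and Lemma~8 of~\cite{gpt}. Our point is that this statement should be proved
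first, as the only induction hypothesis. A deleted vertex is then always put back
into a clean face, and there Lemma~\ref{lem:frv} is easy, because the diagonals
prevent an edge that has left the face from returning to it.

In Section~2 we treat a vertex lying in a clean face, and in Section~3 we carry
out the induction. In Section~4 we derive all the structural results just
mentioned. Several ingredients come from~\cite{gpt}: deleting a vertex and
extending what remains to a maximal plane subgraph, the treatment of vertices of
degree two, the idea of examining the edge that joins a separation pair, and the
edge count with its extremal examples. The second half of the proof of
Lemma~\ref{lem:visible} is a simple form of the shrinking of ranges in their
Proposition~2.

\section{Adding a vertex to a clean face}

We need only textbook facts about the sphere and about plane
graphs~\cite{mt,west}. The boundary of a face is a subgraph. A graph with all its
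vertices on the boundary of one face is outerplanar, and so has a vertex of degree
at most two. A simple closed curve $C$ has two sides, whose closures are discs
with boundary $C$. An arc across one side, between points $x,y\in C$, cuts that
side into two regions, each bounded by the arc and one of the two parts of $C$
between $x$ and $y$. We also use the following consequence.

\begin{itemize}
\item[$(*)$] If $x,y$ separate $r$ from $s$ on the boundary of a closed disc, then
every arc from $x$ to $y$ in the disc meets every arc from $r$ to $s$ in the disc.
\end{itemize}

Write $D_n-w$ for the drawing obtained by deleting the vertex $w$ and its edges.
Suppose that $w$ lies in a clean face $g$ of a plane subgraph of $D_n-w$, and let
$C$ be the cycle bounding $g$. We say that a vertex $r$ of $C$ is \emph{visible}
if the edge $wr$ does not cross $C$, and \emph{hidden} otherwise.

\begin{lemma}\label{lem:visible}
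If $r$ is hidden, then $wr$ crosses $C$ in exactly one point $x$, and each of the
two arcs of $C\setminus\{x,r\}$ contains a visible vertex. In particular, $C$ has
at least two visible vertices.
\end{lemma}

\begin{proof}
Let $\Omega$ be the complement of $g$. It is a closed disc bounded by $C$, and it
contains every edge joining two vertices of $C$. See Figure~\ref{fig:visible}.

Suppose that $wr$ crosses $C$ more than once, and let $x,y$ be the first two
crossings from $w$. The part of $wr$ between them lies in $\Omega$. Since $x$ and
$y$ are on different edges of $C$, both arcs of $C\setminus\{x,y\}$ contain
vertices. Take a vertex $s$ in the arc not containing $r$. By $(*)$, the edge $rs$
meets $wr$ between $x$ and $y$. This is impossible, as the two edges already
share~$r$. Hence there is only one crossing $x$, and the part of $wr$ from $x$ to
$r$, which we call its \emph{tail}, lies in $\Omega$.

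Now suppose that, for some hidden $r$, an arc $I$ of $C\setminus\{x,r\}$ contains
no visible vertex. Choose $r$ and $I$ so that $I$ contains as few vertices as
possible. The edge of $C$ through $x$ is not incident to $r$, so it has an
endpoint $s$ in $I$. Then $s$ is hidden, and $ws$ crosses $C$ in a point $y$. The
tails of $wr$ and $ws$ are disjoint, so $y\in I$ by $(*)$. Thus one arc of
$C\setminus\{y,s\}$ is contained in $I\setminus\{s\}$, contrary to the choice
of~$I$.

For the last assertion, either all vertices of $C$ are visible, or a hidden one
provides two visible ones.
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
  \draw[thick,fill=black!8] (0,0) circle (1.2);
  \draw (-2.3,0.6) -- (160:1.2) -- (20:1.2)
        .. controls (2.4,0.5) and (1.6,-2.3) .. (270:1.2);
  \draw[dashed] (90:1.2) -- (270:1.2);
  \fill (-2.3,0.6) circle (1.7pt) node[left] {$w$};
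  \fill (90:1.2) circle (1.7pt) node[above] {$s$};
  \fill (270:1.2) circle (1.7pt) node[below left] {$r$};
  \node[above left] at (160:1.2) {$x$};
  \node[above right] at (20:1.2) {$y$};
  \node at (-0.55,-0.4) {$\Omega$};
  \node at (-1.9,-0.7) {$g$};
\end{scope}
\begin{scope}[xshift=6cm]
  \draw[thick,fill=black!8] (0,0) circle (1.2);
  \draw[line width=2pt] (10:1.2) arc (10:170:1.2);
  \draw (-2.3,0.6) -- (170:1.2) -- (10:1.2);
  \draw (-2.3,0.6) .. controls (-1.6,2.0) and (1.0,2.2) .. (60:1.2) -- (140:1.2);
  \fill (-2.3,0.6) circle (1.7pt) node[left] {$w$};
  \fill (10:1.2) circle (2.2pt) node[right] {$r$};
  \fill (140:1.2) circle (2.2pt) node[above left] {$s$};
  \node[below left] at (170:1.2) {$x$};
  \node[above right] at (60:1.2) {$y$};
  \node at (97:1.45) {$I$};
  \node at (0,-0.5) {$\Omega$};
  \node at (-1.9,-0.7) {$g$};
\end{scope}
\end{tikzpicture}
\caption{The clean face $g$ is the outside of the circle. Left: a second crossing
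would force $wr$ to cross the adjacent edge $rs$. Right: the tails are nested.}
\label{fig:visible}
\end{figure}

The next lemma adapts the argument of~\cite[Lemma~4]{gpt}.

\begin{lemma}\label{lem:two}
Let $F$ be a maximal plane subgraph of $D_n$, and let $w$ have degree at most two
in $F$. Let $F'\supseteq F-w$ be a plane subgraph of $D_n-w$ in which the face
containing $w$ is clean. Then this face has exactly two visible vertices $a,b$,
and $F=F'\cup\{wa,wb\}$.
\end{lemma}

\begin{proof}
An edge from $w$ to a visible vertex crosses neither $F'$ nor an edge at $w$.
Hence it crosses no edge of $F$, and so belongs to $F$. By Lemma~\ref{lem:visible}
and the bound on the degree, there are exactly two such edges $wa,wb$, and $F$ has
no other edge at $w$. The plane subgraph $F'\cup\{wa,wb\}$ therefore contains $F$,
and equals $F$ by maximality.
\end{proof}

\section{Faces of maximal plane subgraphs}

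\begin{theorem}\label{thm:clean}
Every face of a maximal plane subgraph $F$ of $D_n$ is clean.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=3$, the graph $F$ is a triangle and the claim
holds. Let $n\ge4$ and let $f$ be a face of $F$. If some vertex is not on the
boundary of $f$, call it $w$. Otherwise $F$ is outerplanar, and we let $w$ be a
vertex of degree at most two. In either case, extend $F-w$ to a maximal plane
subgraph $F'$ of $D_n-w$. By induction, all faces of $F'$ are clean.

\emph{Case A: $w$ is not on the boundary of $f$.} This boundary is then contained
in $F'$. An edge of $F'$ meeting $f$ could not cross the boundary, so it would run
inside $f$ and could be added to $F$. Hence there is no such edge. It follows that
$f$ is a face of $F'$, and so it is clean.

\emph{Case B: every vertex is on the boundary of $f$.} Let $g$ be the face of $F'$
containing $w$, and let $C$ be its boundary cycle. By Lemma~\ref{lem:two},
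$F=F'\cup\{wa,wb\}$, where $a$ and $b$ are the only visible vertices of $C$. Since
$w$ is on its boundary, $f$ is one of the two regions into which the path $awb$
cuts $g$. So $f$ is bounded by a cycle, formed by $awb$ and a path $P\subseteq C$
from $a$ to $b$. All vertices other than $w$ lie on $P$, and hence $C$ consists of
$P$ and the edge $ab$.

It remains to check that no edge meets $f$. Edges not incident to $w$ avoid
$g\supseteq f$, because $g$ is clean, and $wa,wb$ lie on the boundary of $f$.
Consider any other edge $wr$. By Lemma~\ref{lem:visible}, it crosses $C$ in a
single point $x$, and $x,r$ separate $a$ from $b$ on $C$. As $r$ is an inner
vertex of $P$, the point $x$ is interior to the edge $ab$, and thus is not on the
boundary of $f$. Between $w$ and $x$, the edge $wr$ runs in $g$ without meeting
$awb$, so it stays in one of the two regions. This region has $x$ on its boundary,
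so it is not $f$. From $x$ on, the edge is outside $g$. Hence $wr$ avoids $f$.
\end{proof}

\section{Connectivity and number of edges}

In this section $F$ is a maximal plane subgraph of $D_n$. Each connectivity
statement comes from following one edge of the drawing through the faces of $F$.

\begin{lemma}\label{lem:chain}
Let $u,v$ be non-adjacent in $F$. There are cycles $C_0,\dots,C_k$ in $F$, with
$u\in C_0$ and $v\in C_k$, such that no $C_i$ contains both $u$ and $v$, and
consecutive cycles share an edge incident to neither $u$ nor $v$. Their union
$H_{uv}$ is 2-connected.
\end{lemma}

\begin{proof}
List the faces of $F$ visited by the edge $uv$, in order from $u$ to $v$ and with
possible repetitions, and let $C_0,\dots,C_k$ be their boundaries. By
Theorem~\ref{thm:clean}, these are cycles and none contains both $u$ and $v$.
Consecutive cycles share an edge crossed by $uv$, and such an edge is not incident
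to $u$ or $v$. The union is 2-connected, since each cycle has at least two
vertices in common with the preceding one.
\end{proof}

\begin{theorem}[{\cite[Theorem~3]{gpt}}]\label{thm:two}
The graph $F$ is 2-connected. In particular, its edges span all $n$ vertices.
\end{theorem}

\begin{proof}
Any two vertices $u,v$ are adjacent or lie in the 2-connected subgraph $H_{uv}$.
So they are joined by a path, even after any third vertex is deleted.
\end{proof}

Two vertices $u,v$ form a \emph{separation pair} if $F-\{u,v\}$ is disconnected.
For a component $K$ of $F-\{u,v\}$, let $K^*$ be the subgraph of $F$ induced by
$V(K)\cup\{u,v\}$.

\begin{theorem}[{\cite[Theorem~9]{gpt}}]\label{thm:pair}
For every separation pair $u,v$ of $F$, there is a component $K$ of $F-\{u,v\}$
such that $K^*$ is 2-connected.
\end{theorem}

\begin{proof}
If $uv\in F$, take any component $K$. Otherwise, consider the cycles of
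Lemma~\ref{lem:chain}. Each of them loses at most one vertex when $u$ and $v$ are
deleted, so it stays connected, and consecutive ones still intersect. Hence
$H_{uv}\subseteq K^*$ for some component $K$.

In both cases, no third vertex separates $u$ from $v$ in $K^*$. Let $z$ be any
vertex of $K^*$. As $F-z$ is connected, it contains a path from each vertex of
$K-z$ to $\{u,v\}\setminus\{z\}$, and a shortest such path lies in $K^*-z$.
Therefore $K^*-z$ is connected.
\end{proof}

A graph is \emph{essentially 3-edge-connected} if the deletion of two edges can
disconnect it only when they are the two edges at a vertex of degree two.

\begin{theorem}[{\cite[Theorem~10]{gpt}}]\label{thm:three}
The graph $F$ is essentially 3-edge-connected.
\end{theorem}

\begin{proof}
Suppose that deleting two edges disconnects $F$. By Theorem~\ref{thm:two} there is
no bridge, so exactly two components $A,B$ remain, and the deleted edges are $ab$
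and $a'b'$ with $a,a'\in A$ and $b,b'\in B$. If $a=a'$, then $a$ is the only vertex
of $A$, as it is not a cut vertex, and so it has degree two. The case $b=b'$ is
symmetric.

Otherwise $a$ and $b'$ are non-adjacent. A cycle through one of the deleted edges
must use the other as well, and so it contains both $a$ and $b'$. By
Lemma~\ref{lem:chain}, the connected graph $H_{ab'}$ uses neither deleted edge.
Yet it meets both $A$ and $B$, a contradiction.
\end{proof}

For completeness we include the edge count. The argument and the examples are
those of~\cite{gpt}.

\begin{proposition}[{\cite[Proposition~5]{gpt}}]\label{prop:count}
The graph $F$ has at least $m(n)=\min(\lceil 3n/2\rceil,2n-3)$ edges. For every
$n\ge3$, equality holds for some $D_n$ and $F$.
\end{proposition}

\begin{proof}
The bound is clear if $n=3$ or if all degrees are at least three. Otherwise, take
a vertex $w$ of degree at most two and extend $F-w$ to a maximal plane subgraph
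$F'$ of $D_n-w$. By Theorem~\ref{thm:clean} and Lemma~\ref{lem:two}, $F$ has
exactly two more edges than $F'$. By induction it has at least $m(n-1)+2\ge m(n)$
edges.

For $n\le7$ we have $m(n)=2n-3$, which is attained by a triangulation of points in
convex position. For $n=2k+2\ge8$, place vertices
$p,u_1,\dots,u_k,q,v_k,\dots,v_1$ in this order on the equator, and regard each
hemisphere as a flat disc. Draw $pq$ and the edges $u_iv_{i+1},v_iu_{i+1}$
$(1\le i<k)$ as chords of the southern disc, and all other edges as chords of the
northern disc. This drawing is simple. Let $F$ consist of the $n$ edges between
consecutive vertices, the $k$ edges $u_iv_i$, and $pq$. It is plane and has $3n/2$
edges. Every other southern edge crosses $pq$. Every other northern edge crosses
some $u_iv_i$, because these edges cut the northern polygon into two triangles and
$k-1$ quadrilaterals whose diagonals were drawn in the south. So $F$ is maximal.

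For $n=2k+3\ge9$, insert a vertex $p'$ between $p$ and $u_1$, draw its edges in the
north, and add $p'p$ and $p'u_1$ to $F$. All other edges at $p'$ cross $pu_1$, so
we obtain a maximal plane subgraph with $3k+5=\lceil 3n/2\rceil$ edges.
\end{proof}

Finally, two tools of the original proof can now be read off from the results. The
first is Lemma~\ref{lem:frv}, without the assumption that $G$ is connected, and the
second is~\cite[Lemma~8]{gpt}.

\begin{corollary}\label{cor:tools}
\textup{(a)} If $G$ is a crossing-free graph on at least two of the vertices of
$D_n$ and $w$ is a vertex outside $G$, then at least two edges from $w$ to $G$
cross no edge of $G$.

\textup{(b)} If no diagonal of a crossing-free cycle $C$ runs entirely inside a
given side of $C$, then no diagonal meets that side.
\end{corollary}

\begin{proof}
For (a), extend $G$ to a maximal plane subgraph of the drawing induced by
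$V(G)\cup\{w\}$. By Theorem~\ref{thm:two}, $w$ has degree at least two in it. For
(b), extend $C$ to a maximal plane subgraph of the drawing induced by $V(C)$. The
given side is one of its faces, and Theorem~\ref{thm:clean} applies.
\end{proof}

\section{Conclusion}

The structure theorem of Garc\'ia, Pilz and Tejel follows from one property of
faces, which is strong enough to carry its own induction. Our argument relies on
the diagonals of a face being present in the drawing. It therefore does not give
the more general form of Lemma~\ref{lem:frv} in~\cite{frv}, where only $G$ and the
edges at $w$ need to be drawn, nor the location of the two edges obtained
in~\cite[Proposition~2]{gpt}. Neither is needed for the structure theorem.

The converse of Theorem~\ref{thm:clean} is immediate, since an edge that can be
added to a plane subgraph runs inside a face and joins two of its boundary
vertices. Thus a plane subgraph of $D_n$ is maximal exactly when all its faces are
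clean. This description refers to the drawing, and one may ask for one that does
not.

\begin{problem}
Which planar graphs occur as maximal plane subgraphs of simple drawings of
complete graphs?
\end{problem}

\end{document}
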